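\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xset}{\mathsf{X}}
\newcommand{\aset}{\mathsf{A}}
\newcommand{\tset}{\mathsf{T}}
\newcommand{\vset}{\mathsf{V}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Derandomised Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every differentially private mechanism can be replaced by a public,
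deterministic function with essentially the same accuracy and privacy parameters.
One function protects every individual against every Bayesian adversary who regards
the records as independent and is unsure of logarithmically many of them. This
threshold is optimal up to a constant factor. The functions also compose: $r$
adaptively chosen releases obey the composition theorems of differential privacy
once the adversary is unsure of about $r$ records, and we show that this is
necessary up to logarithmic factors. Further, we obtain deterministic mechanisms
that are persuasively private on every dataset, and determine the uncertainty that
this stronger guarantee requires.
\end{abstract}

\section{Introduction}

Official statistics have long been protected by fixed rules, such as rounding and
cell suppression. Such rules are reproducible, they can be audited by anyone with
access to the data, and they have no secret apart from the data. Differential
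privacy \citep[DP,][]{dwork2006} gives up these properties in exchange for
generality. It supports a vast range of analyses and their composition, but a
deterministic mechanism can satisfy it only by being constant.

The obstruction is an adversary who knows every record but one. Bayesian
definitions allow for more ignorance, and can therefore certify some deterministic
releases. The persuasive privacy (PP) framework of \citet{bon2026} was designed in
part for this purpose. It models a data custodian, Sender, who faces a Bayesian
adversary, Receiver, and it yields guarantees for the empirical average and for
cell suppression. Its authors ask whether deterministic mechanisms can be robust to
wider classes of priors, and whether they offer better privacy--utility
trade-offs. Behind both lies a question as old as noiseless privacy: \emph{what can
be released without randomness?}

We show that the answer is everything that DP can release. Consider $n$ records,
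each taking one of $A$ values, and measure Receiver's uncertainty by the expected
number of records they would guess wrongly. For $\eps$ of constant order and
$\delta\le 1/n$, our results are as follows.
\begin{enumerate}
\item[(i)] Any $(\eps,\delta)$-DP mechanism can be made deterministic, with
parameters $(1.01\eps,O(\delta))$, against all independent priors with uncertainty
at least $C(\log(1/\delta)+\log\log A)$ (Theorem~\ref{thm:main}). The number of
statistics released plays no role. No smaller order of uncertainty suffices
(Theorem~\ref{thm:lower}).
\item[(ii)] The uncertainty needed for $r$ releases chosen by Receiver is linear in
$r$, up to logarithmic factors (Theorems~\ref{thm:comp} and~\ref{thm:complower}).
\item[(iii)] Any $\eps$-DP mechanism can be made deterministic and persuasively
private on every dataset, at an uncertainty of order $\eps n$ plus logarithmic
terms (Theorem~\ref{thm:pure}). The term $\eps n$ is necessary.
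\end{enumerate}
Conversely, a mechanism which is private against these Receivers becomes DP once a
comparable number of records are overwritten (Proposition~\ref{prop:converse}).
Thus determinism costs almost nothing, and logarithmic uncertainty buys almost
nothing else. Our results are information-theoretic: Receiver has unlimited
computing power, and we make no claim that Sender's function is efficient.

\subsection{Related Work}

Privacy that arises from the adversary's uncertainty was studied by
\citet{duan2009}, \citet{bhaskar2011} and \citet{bassily2013}, and is a case of
pufferfish privacy \citep{kifer2014}; see also \citet{grining2017} and
\citet{desfontaines2019}. Positive results concern particular statistics, such as
sums, histograms, Boolean functions and stable functions, under priors suited to
them. Composition has been the main difficulty. \citet{bhaskar2011} let the dataset
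change between queries, \citet{breutigam2026} use a secret random partition of the
records, and \citet{bai2026} impose DP-style conditions. We know of no earlier
result that derandomises arbitrary mechanisms. The cell key method
\citep{fraser2005} gives repeatable answers, but relies on secret record keys.

A second literature economises on the secret randomness of DP, for counting and
linear queries \citep{canonne2025,ghentiyala2026,kalinin2026}, or weakens its
quality \citep{dodis2012}. Some secret randomness always remains. In adaptive data
analysis, \citet{cohen2026} show that a mechanism with $b$ random bits can be
defeated in $O(n\log n+b)$ rounds. Our composition lower bound concerns privacy,
and applies already to far fewer than $n$ non-adaptive queries.

Several of our tools are borrowed. Replacing a player's coins by their private
information is known as purification \citep{dvoretzky1951,aumann1983}. Using the
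input as a source of randomness is due to \citet{goldreich2002}, and the use of a
random function against a small family of sources is standard for deterministic
extractors \citep{trevisan2000,kamp2011}. Lemma~\ref{lem:sparse} is a variant of
the Poisson private representation of \citet{liu2024}, which builds on
\citet{li2018}, with the shared randomness fixed in the manner of
\citet{newman1991}. Our lower bounds use the box argument of \citet{erdos1964} and
the fingerprinting method \citep{tardos2008,bun2014,dwork2015}.

\subsection{Notation}

Records take values in a finite set $\aset$ of size $A\ge2$. Datasets are elements
of $\xset=\aset^n$, where $n\ge 2$, and $N=A^n$. We write $x_{-j}$ for all records
but the $j$th, and $x^{i\to a}$ for $x$ with its $i$th record replaced by $a$. Two
datasets are neighbours if they differ in one record.

A mechanism $M$ is a Markov kernel from $\xset$ to a standard Borel space $\tset$,
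and $M(x)$ denotes a draw from $M(x,\cdot)$. It is $(\eps,\delta)$-DP if
$M(x,E)\le e^\eps M(x',E)+\delta$ for all neighbours $x,x'$ and events $E$. For
example, the \emph{truncated Laplace mechanism} adds to a count an integer $Z$ with
$\Pr(Z=z)\propto e^{-\eps|z|}$ for $|z|\le\lceil\eps^{-1}\log(1/\delta)\rceil$.
Receiver's data-prior is $Q$, and $Q_T$ is their data-posterior after seeing $T$.
Logarithms are natural, $[m]=\{1,\dots,m\}$, and $C$ denotes a sufficiently large
universal constant.

\section{Privacy from Uncertainty}

As in \citet{bon2026}, the mechanism is chosen independently of the data and is
disclosed in full. Receiver can therefore evaluate a deterministic mechanism at any
dataset they please. Their only handicap is that they do not know the true one.

\subsection{Receiver's Uncertainty}

\begin{definition}[Uncertainty]
The uncertainty of a data-prior $Q$ is $u(Q)=\sum_{j=1}^n p_j$, where
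\[
p_j=1-\max_{x:\,Q(x)>0}Q(X_j=x_j\mid X_{-j}=x_{-j}).
\]
We call $Q$ independent if it is a product measure, and write $\mathcal I(U)$ for
the class of independent priors with $u(Q)\ge U$.
\end{definition}

For an independent prior, $u(Q)$ is the expected number of errors in Receiver's
best guess of the dataset. Sender does not know which records are uncertain, nor in
what respect.

\begin{example}\label{ex:cube}
A \emph{cube} is the uniform distribution on $\prod_j\{a_j,b_j\}$. It is a $k$-cube
if $a_j\ne b_j$ for exactly $k$ indices, and then $u(Q)=k/2$. This Receiver knows
$n-k$ records exactly, and all but one bit of each of the others.
\end{example}

\subsection{Sender's Guarantee}

We use the standard guarantee of noiseless privacy.

\begin{definition}\label{def:private}
A mechanism $M$ is $(\eps,\delta)$-private against $Q$ if, for $X\sim Q$,
\[
\Pr[M(X^{i\to a})\in E]\le e^{\eps}\,\Pr[M(X^{i\to b})\in E]+\delta
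\]
for all $i\in[n]$, all $a,b\in\aset$ and all events $E$.
\end{definition}

Requiring this for every $Q$ is the same as requiring DP. Note that every
individual is protected, even one whose record $Q$ deems impossible. The guarantee
survives post-processing, and it extends from a class of priors to their mixtures.

\begin{example}
Privacy against $\mathcal I(U)$ covers hierarchical priors under which the records
are conditionally independent with uncertainty at least $U$. It also covers every
$Q$ that factorises over the cliques of a graph of maximum degree $D$ and has
$u(Q)\ge(D+1)U$. To see this, colour the graph with $D+1$ colours and condition on
the records outside the colour class with the largest sum of $p_j$.
\end{example}

In the language of persuasive privacy, let $L_i(Q,x)=-\log Q(X_i=x_i)$ be the
marginal log-probability score and $\mathcal L=\{L_i\}_{i=1}^n$. For a function
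$f$, the relative privacy score is $\Delta_i(Q,x)=L_i(Q,x)-L_i(Q_{f(x)},x)$, taken
to be zero if $Q(X_i=x_i)=0$. Then $f$ is $(\mathcal L,\mathcal Q,\kappa,0)$-PP if
$\Delta_i(Q,x)\le\kappa$ for all $i$, all $x$ and all $Q\in\mathcal Q$.

\begin{proposition}\label{prop:scores}
Let $f$ be $(\eps,\delta)$-private against an independent prior $Q$, and let
$X\sim Q$. For $\kappa>\eps$ and any value $a$ of positive probability,
\[
\Pr[\Delta_i(Q,X)>\kappa\mid X_i=a]\le\delta/(1-e^{\eps-\kappa}).
\]
Further, for any privacy function $\rho(d,x_i)\in[0,1]$ and decision rule $d(\cdot)$,
\[
\E\rho(d(f(X)),X_i)\ge e^{-\eps}\Big(\inf_{d_0}\E\rho(d_0,X_i)-\delta\Big).
\]
\end{proposition}

The proofs of this and all later results are in Appendix~\ref{app:proofs}.

We describe the accuracy of a mechanism $M$ in two ways, both chosen freely by
Sender. The first is a family of measurable sets $\vset_x$ of \emph{valid} outputs,
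with $M(x,\vset_x)=1$. If $M$ is accurate only with probability $1-\delta$, one can
first condition on accuracy, which adds $(1+e^\eps)\delta$ to its failure
probability. The second is a measurable loss $\ell:\xset\times\tset\to[0,1]$.

\section{Derandomisation}

Fix $\eta\in(0,1]$, the relative increase in $\eps$ that Sender will tolerate. To
accommodate other forms of dependence, fix also a finite, possibly empty, family
$\mathcal F$ of arbitrary priors. For $\delta\in(0,1/2]$ put
\[
\lambda(\eps,\delta)=\frac{\eps+\log(1/\delta)}{\eta}+\log(n\log A)
+\log\log(3+|\mathcal F|).
\]

\begin{theorem}[Derandomisation]\label{thm:main}
Let $M$ be $(\eps,\delta)$-DP, let $\eps'=(1+\eta)\eps$, and let
$U\ge Ce^{\eps'}\lambda(\eps,\delta)$. There is a function $f:\xset\to\tset$, with
$f(x)\in\vset_x$ for every $x$, such that the following hold for every $Q$ with
$u(Q)\ge U$ that is independent or belongs to $\mathcal F$.
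\begin{enumerate}
\item[(a)] $f$ is $(\eps',22e^{\eps'}\delta)$-private against $Q$.
\item[(b)] $\E\,\ell(X,f(X))\le\E\,\ell(X,M(X))+\delta$ for $X\sim Q$.
\end{enumerate}
\end{theorem}

The threshold is the same whether $M$ releases a count, a census or a trained
model. As $\mathcal F$ enters through a double logarithm, it may contain all priors
with a description of polynomial length at a cost of $O(\log n)$ in $\lambda$.

The obvious construction fails. If Sender draws Gaussian noise for each possible
dataset and publishes the resulting table, then the table is almost surely
injective and the release identifies the data. Indeed $M$ may use far more
randomness than Receiver has uncertainty. Moreover, Sender's only source of
randomness is the same set of records that the output describes.

Our construction has three steps. First, we replace $M$ by a DP mechanism which has
few possible outputs on any one dataset. Second, we show that the output of a DP
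mechanism leaves Receiver with min-entropy of order $e^{-\eps}u(Q)$, so many
datasets contribute to each typical output. Third, we draw one output for each
dataset and publish the table. The contributions then average out, and Receiver's
view is close in total variation to their view of the randomised mechanism.

\subsection{Composition}

Suppose that Sender offers a finite menu $\Theta$ of statistics, and Receiver may
request any $r\le|\Theta|$ of them, adaptively. Sender publishes one function per
statistic, so each answer is the same whenever and by whomever it is requested.

\begin{theorem}[Composition]\label{thm:comp}
Let each $M_\theta$, $\theta\in\Theta$, be $(\eps_0,\delta_0)$-DP, with valid sets
$\vset_{\theta,x}$ and loss $\ell_\theta$. Let $\eps$ and $\delta\ge2\delta_0$ be
such that every adaptive composition of $r$ mechanisms, each
$((1+\eta)\eps_0,2\delta_0)$-DP, is $(\eps,\delta)$-DP. Let
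\[
U\ge Ce^{\eps}\big(r\lambda(\eps_0,\delta_0)+\log\log(2+|\Theta|)\big).
\]
There are functions $f_\theta$, with $f_\theta(x)\in\vset_{\theta,x}$ for every
$x$, such that the following hold for every $Q$ with $u(Q)\ge U$ that is
independent or belongs to $\mathcal F$.
\begin{enumerate}
\item[(a)] For every strategy making at most $r$ requests, the transcript is
$(\eps,11e^{\eps}\delta)$-private against $Q$.
\item[(b)] $\E\,\ell_\theta(X,f_\theta(X))\le\E\,\ell_\theta(X,M_\theta(X))+\delta_0$
for $X\sim Q$ and every $\theta$.
\end{enumerate}
\end{theorem}

Any composition theorem for DP may supply $(\eps,\delta)$. In particular, the
privacy loss of deterministic releases can grow as $\sqrt r$. Receiver's strategy
may depend on all the published functions. No conjugacy is assumed, and indeed the
posterior after one release is usually far from independent.

\subsection{Identically Distributed Records}

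If Receiver models the records as a random sample, no assumption on their
uncertainty is needed. We call a dataset constant if all its records are equal.

\begin{corollary}\label{cor:iid}
Let $M$ be $(\eps,\delta)$-DP with $0<\eps\le1$ and $0<\delta\le1/4$, and suppose
$n>2D+2$, where $D=C\lambda(\eps,\delta)/\eps$. There is a function $f$ that is
$((1+3\eta)\eps,C\delta)$-private against $P^{\otimes n}$ for every distribution
$P$ on $\aset$. For each $x$, the output $f(x)$ is valid either for $x$ or for a
constant dataset that differs from $x$ in at most $D$ records.
\end{corollary}

\subsection{Privacy on Every Dataset}

Proposition~\ref{prop:scores} bounds the relative privacy score outside an event of
small prior probability. Persuasive privacy asks for a bound at every dataset. This
too can be achieved, for a class of priors that does not depend on the data.

\begin{theorem}[Persuasive privacy]\label{thm:pure}
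Let $M$ be $(\eps,0)$-DP, let $\gamma\in(0,1]$, and let
$U\ge C(\eps n+\log(\gamma^{-1}n\log A))$. There is a function $f$ that is
$(\mathcal L,\mathcal I(U),\eps+\gamma,0)$-PP. For every $Q\in\mathcal I(U)$ it is
$(\eps+\gamma,0)$-private against $Q$, and
$\E\,\ell(X,f(X))\le\E\,\ell(X,M(X))+\gamma$ for $X\sim Q$.
\end{theorem}

Since $u(Q)<n$, this result is of use when $\eps$ is below a small constant. Unlike
the guarantee for the average in \citet{bon2026}, it does not need Receiver's prior
to be close to the truth.

\section{Limits of Deterministic Mechanisms}

\subsection{One Release}

When $\aset=\{0,1\}\times[B]$, call $f$ \emph{informative} if its values on
datasets whose first components are all $0$ are distinct from its values on
datasets whose first components are all $1$.

\begin{theorem}\label{thm:lower}
Let $f$ be a function on $\xset$, let $1\le k<n$, and let $\eps<\infty$.
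\begin{enumerate}
\item[(a)] Suppose $0,1\in\aset$ and $\delta<2^{-k}$. If $f$ is
$(\eps,\delta)$-private against all $k$-cubes, then the set
$f(\{0,1\}^k\times\{z\})$ is the same for every $z\in\aset^{n-k}$.
\item[(b)] If $f$ is informative and $B>kn^{2^k}$, there is a $k$-cube against
which $f$ is not $(\eps,\delta)$-private for any $\delta<1$.
\item[(c)] If $f$ is informative and $B>n^2$, there is a prior with
$u(Q)\ge(n-1)/2$ against which $f$ is not $(\eps,\delta)$-private for any $\delta<1$.
\item[(d)] Suppose $f:\{0,1\}^n\to\{0,1\}^n$ changes at most $\omega n$ coordinates
of a uniform input on average. If $f$ is $(\eps,\delta)$-private against all
$k$-cubes, then $\delta\ge1-2(k+1)\omega$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) show that Theorem~\ref{thm:main} is sharp. Let $f$ always count
the first components with error below $n/4$, as the truncated Laplace mechanism
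does when $n\ge C\eps^{-1}\log(1/\delta)$. Suppose $f$ is $(\eps,\delta)$-private
against $\mathcal I(k/2)$, where $k\le n/4$ and $\delta\le1/n$. Then (a) forces
$k\ge\log_2(1/\delta)$, and (b) forces $\log B\le(2^k+1)\log n$. Hence
$k=\Omega(\log(1/\delta)+\log\log A)$.

By (c), some restriction on the dependence in $Q$ is needed, however large its
uncertainty. Part (d), applied to randomised response with
$\omega\approx e^{-\eps}$, shows that the threshold must grow exponentially in $\eps$.

Part (a) also shows that the term $\eps n$ in Theorem~\ref{thm:pure} is needed. Let
$\eps\le1$ and $A=\lfloor e^{\eps n/8}\rfloor\ge2$. The exponential mechanism
\citep{mcsherry2007} finds a value shared by $3n/4$ records with probability at
least $1-e^{-\eps n/8}$. For $k\le n/4$, a function that can do this on each cube
$\{0,1\}^k\times\{b\}^{n-k}$ takes $A$ values on these cubes. If it is private with
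$\delta=0$, then $2^k\ge A$.

\subsection{Composition}

A fixed batch of $r$ statistics is one release, and needs only logarithmic
uncertainty. Letting Receiver choose the batch is far more expensive.

\begin{theorem}\label{thm:complower}
Let $m\ge45$, $d\ge32m^2$, $\delta\le1/(32m^2)$ and $n\ge m+k$, and let
$\aset=\{-1,1\}^d\times\{0,1\}$. Suppose that, for each $\theta\in[d]$, the
function $f_\theta$ is always within $m/4$ of the sum of the records' $\theta$th
attributes. If every fixed collection of at most $r$ of these functions is jointly
$(1,\delta)$-private against all $k$-cubes, then
\[
k+1\ge\frac{r^2}{1024\,m^2}.
\]
\end{theorem}

To compare with Theorem~\ref{thm:comp}, let $r$ be large, $n=r^2$ and $\eta=1$. Use
truncated Laplace mechanisms with $\delta_0=r^{-4}$ and $\eps_0=c/\sqrt{r\log r}$,
for a small constant $c$. By advanced composition \citep[Theorem~3.20]{dworkroth},
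we may take $\eps=1$ and $\delta=3r^{-3}$. The error is at most $m/4$ for some
$m=O(\sqrt r\log^{3/2}r)$, and we set $d=32m^2$. For this menu, uncertainty
$O(r\log r)$ is sufficient and uncertainty $\Omega(r/\log^3r)$ is necessary.

\subsection{Accuracy}

Finally, we record an elementary converse to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:converse}
Let $M$ be $(\eps,\delta)$-private against all $k$-cubes, and suppose
$0,1\in\aset$. The mechanism which replaces the first $k$ records by independent
fair bits, and then applies $M$, is $(\eps,\delta)$-DP.
\end{proposition}

Thus, for tasks that tolerate changes to logarithmically many records, DP and
deterministic privacy at the threshold of Theorem~\ref{thm:main} achieve
essentially the same accuracy.

\section{Conclusion}

Logarithmic uncertainty on the part of Receiver can replace all of Sender's
randomness, and each further release needs about as much again. The guarantee
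remains conditional on that uncertainty. A Receiver who knows all the other records
can defeat any non-constant function, and DP is the appropriate standard when such
a Receiver is plausible.

Our functions are tables of exponential size, and it is natural to ask which
mechanisms can be derandomised efficiently. A polylogarithmic gap also remains for
composition. Lastly, our outputs are perturbed in the same way as those of the
original mechanism, so the privacy of exact invariants is a separate question.

\section*{Impact Statement}

These results are theoretical. They do not justify seeding an existing noise
generator with a public hash of the data, which can reveal the data completely.

\appendix

\section{A Sparse Representation of a Mechanism}

We use Hoeffding's inequality and two standard forms of the Chernoff bound. Let $G$
be a sum of independent $[0,1]$-valued variables, or the sum of a $[0,1]$-valued
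function over a Poisson process. If $\E G\le L$ and $\gamma\in(0,1]$, then
\begin{equation}\label{eq:chernoff}
\Pr(|G-\E G|>\gamma L)\le2e^{-\gamma^2L/3}.
\end{equation}
If instead $G=\sum_iZ_i$ for independent nonnegative $Z_i$, then for $t>0$,
\begin{equation}\label{eq:lowertail}
\Pr(G\le\E G-t)\le\exp\Big(-\frac{t^2}{2\sum_i\E Z_i^2}\Big).
\end{equation}

The following variant of the construction of \citet{liu2024} holds for all datasets
at once, and bounds the positive probabilities from below.

\begin{lemma}\label{lem:sparse}
Let $M$ be $(\eps,\delta)$-DP and $\eps'=(1+\eta)\eps$. There are a finite set
$\mathsf J$, a map $y:\mathsf J\to\tset$ and an $(\eps',2\delta)$-DP mechanism $K$
with outputs in $\mathsf J$ such that, for every $x$,
\begin{enumerate}
\item[(i)] if $K(x,j)>0$, then $y(j)\in\vset_x$ and $K(x,j)\ge1/\Lambda$;
\item[(ii)] $\E\,\ell(x,y(K(x)))\le\E\,\ell(x,M(x))+\delta/4$.
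\end{enumerate}
Here $\Lambda$ depends only on $\eps,\delta,\eta,N$, and
$\log\Lambda=O(\lambda(\eps,\delta))$.
\end{lemma}

\begin{proof}
Let $\mu=\sum_xM(x,\cdot)$, and choose densities $m_x:\tset\to[0,1]$ of
$M(x,\cdot)$ with respect to $\mu$ that vanish outside $\vset_x$. Put
\[
\gamma=\delta/10,\qquad R=(e^{\eps'}/\gamma)^{1/\eta},\qquad
L=3\gamma^{-2}\log(7N^2),\qquad\Lambda=2LR^{1+\eta}.
\]
Let $\varphi(s)=\min\{1,s^{-1-\eta}\}$, with $\varphi(\infty)=0$. Then
$c=\int_0^\infty\varphi=1+1/\eta$ and
$\int_R^\infty\varphi=R^{-\eta}/\eta\le c\gamma e^{-\eps'}$. In particular
$c_R=\int_0^R\varphi\ge c(1-\gamma)$. For $(y,t)\in\tset\times(0,\infty)$, define
\[
\psi_x(y,t)=\varphi(t/m_x(y)),\qquad g_x(y,t)=\psi_x(y,t)\,1\{t\le Rm_x(y)\}.
\]
Integrals of these functions are with respect to $\mu(\rmd y)\,\rmd t$, so that
$\int\psi_x=c$ and $\int g_x=c_R$.

For neighbours $x,x'$, let $\bar m=\min\{m_x,e^\eps m_{x'}\}$ and
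$\bar\psi=\varphi(t/\bar m)$. DP gives $\int(m_x-\bar m)\,\rmd\mu\le\delta$. Since
$\varphi$ is non-increasing and $\varphi(e^{-\eps}s)\le e^{\eps'}\varphi(s)$, we
have $\bar\psi\le\psi_x$ and $\bar\psi\le e^{\eps'}\psi_{x'}$. Therefore
\begin{equation}\label{eq:hockey}
\int(g_x-e^{\eps'}g_{x'})_+\le\int(\psi_x-\bar\psi)+e^{\eps'}\int(\psi_{x'}-g_{x'})
\le c(\delta+\gamma).
\end{equation}

Let $(y_j,t_j)_{j\in\mathsf J}$ be a Poisson process on $\tset\times(0,R]$ with the
finite intensity $(L/c_R)\,\mu(\rmd y)\,\rmd t$. Consider the sums over this
process of the functions $g_x$, $g_x\,\ell(x,\cdot)$ and
$(g_x-e^{\eps'}g_{x'})_+$. There are at most $3N^2$ of them, and each has mean at
most $L$. By \eqref{eq:chernoff} and the choice of $L$, there is a realisation for
which every sum is within $\gamma L$ of its mean. Fix it, and set
\[
G_x=\sum_jg_x(y_j,t_j)\in[(1-\gamma)L,(1+\gamma)L],\qquad
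K(x,j)=g_x(y_j,t_j)/G_x,\qquad y(j)=y_j.
\]
A positive value of $g_x$ is at least $R^{-1-\eta}$, which gives (i). If
$\bar\ell=\E\,\ell(x,M(x))$, the expected loss of $K$ is at most
$(\bar\ell+\gamma)/(1-\gamma)\le\bar\ell+\delta/4$, which is (ii). Finally, by
\eqref{eq:hockey}, every $E\subset\mathsf J$ satisfies
\[
K(x,E)\le\frac{1+\gamma}{1-\gamma}\,e^{\eps'}K(x',E)
+\frac{1}{1-\gamma}\Big(\frac{\delta+\gamma}{1-\gamma}+\gamma\Big).
\]
We may assume $e^{\eps'}K(x',E)\le1$. The right side then exceeds
$e^{\eps'}K(x',E)$ by at most
$(1-\gamma)^{-1}\{3\gamma+(\delta+\gamma)/(1-\gamma)\}\le2\delta$.
\end{proof}

\section{Receiver's Uncertainty Before and After a Release}

\begin{lemma}\label{lem:cubes}
An independent prior $Q$ is a mixture of cubes in which the cubes of dimension
below $u(Q)/2$ have total weight at most $e^{-u(Q)/8}$. There are at most $N^2$
cubes.
\end{lemma}

\begin{proof}
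Draw $a,b\in\xset$ independently from $Q$. A uniform point of $\prod_j\{a_j,b_j\}$
then has law $Q$. The events $a_j\ne b_j$ are independent, with probabilities
$1-\sum_vQ(X_j=v)^2\ge p_j$. Now apply \eqref{eq:lowertail}.
\end{proof}

\begin{lemma}\label{lem:residual}
Every prior satisfies $\max_xQ(x)\le e^{-u(Q)}$. If $K$ is an $(\eps,\delta)$-DP
mechanism with finitely many outputs, $X\sim Q$ and $T=K(X)$, then
\[
\Pr\big[Q_T(X)>\exp\{-e^{-\eps}u(Q)/8\}\big]\le4\delta.
\]
\end{lemma}

\begin{proof}
Write $X_{<j}=(X_1,\dots,X_{j-1})$. Conditional probabilities given $X_{<j}$ are
averages of those given $X_{-j}$. So $Q(x)\le\prod_j(1-p_j)$, which is the first
claim. For the second we may assume $u(Q)>0$.

Let $\beta_j=e^{-\eps}p_j/4\le1/4$. Let $E_j$ be the event that some value
$\hat a$, necessarily unique, has $\Pr(X_j=\hat a\mid T,X_{<j})>1-\beta_j$. Then
\begin{equation}\label{eq:hitmiss}
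\Pr(E_j,X_j=\hat a)\ge\tfrac34\Pr(E_j),\qquad
\Pr(E_j,X_j\ne\hat a)\le\beta_j\Pr(E_j).
\end{equation}
Condition on $X_{-j}=z$. Let $q$ be the conditional law of $X_j$, and let $D_a$ be
the set of outputs for which $E_j$ occurs with $\hat a=a$. Using DP and then
$1-q(a)\ge p_j\ge p_jq(a)$,
\begin{align*}
\Pr(E_j,X_j\ne\hat a\mid z)&=\sum_a\sum_{b\ne a}q(b)K((z,b),D_a)
\ge e^{-\eps}\sum_a(1-q(a))\big[K((z,a),D_a)-\delta\big]_+\\
&\ge4\beta_j\big[\Pr(E_j,X_j=\hat a\mid z)-\delta\big].
\end{align*}
Averaging over $z$ and using \eqref{eq:hitmiss} gives
$\beta_j\Pr(E_j)\ge3\beta_j\Pr(E_j)-4\beta_j\delta$, that is,
$\beta_j\Pr(E_j)\le2\beta_j\delta$. By Markov's inequality,
$\sum_j\beta_j1_{E_j}\le\frac12\sum_j\beta_j$ with probability at least
$1-4\delta$. On this event the chain rule gives
\[
Q_T(X)\le\prod_{j:\,E_j\text{ fails}}(1-\beta_j)
\le\exp\Big\{-\tfrac12\sum_j\beta_j\Big\}=\exp\{-e^{-\eps}u(Q)/8\}.\qedhere
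\]
\end{proof}

\section{Proofs of the Main Results}\label{app:proofs}

\subsection{Privacy Scores}

\begin{proof}[Proof of Proposition~\ref{prop:scores}]
Let $R$ and $R_a$ be the laws of $f(X)$ and $f(X^{i\to a})$. By independence, $R_a$
is the law of $f(X)$ given $X_i=a$, and $R$ is a mixture of the $R_b$. Hence
$R_a(E)\le e^\eps R(E)+\delta$ and $R(E)\le e^\eps R_a(E)+\delta$ for all $E$.

Given $X_i=a$, we have $\Delta_i>\kappa$ exactly when $f(X)$ lies in
$E=\{t:R_a(t)>e^\kappa R(t)\}$. This set satisfies
$R_a(E)\le e^{\eps-\kappa}R_a(E)+\delta$, which proves the first claim. For the
second, integrating over level sets gives
$\E_{T\sim R_a}\rho(d(T),a)\ge e^{-\eps}\{\E_{T\sim R}\rho(d(T),a)-\delta\}$.
Average over $a$, and note that on the right $T$ is independent of $a$.
\end{proof}

\subsection{Derandomisation and Composition}

Theorem~\ref{thm:main} is the case $r=|\Theta|=1$ of Theorem~\ref{thm:comp}, in
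which the composed parameters are $((1+\eta)\eps_0,2\delta_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Write $\lambda=\lambda(\eps_0,\delta_0)$, and apply Lemma~\ref{lem:sparse} to each
$M_\theta$ to obtain $K_\theta$ and $y_\theta$. Draw
$F_\theta(x)\sim K_\theta(x,\cdot)$ independently over all pairs $(\theta,x)$, and
set $f_\theta(x)=y_\theta(F_\theta(x))$. These outputs are always valid. We show
that the other conclusions hold with positive probability, even if Receiver is
shown the indices $F_\theta(x)$.

Let $\mathcal G$ consist of the priors of uncertainty at least $U/5$ which are
cubes, or members of $\mathcal F$, or laws of $X^{i\to a}$ with
$X\sim Q\in\mathcal F$. Then $|\mathcal G|\le N^2(1+|\mathcal F|)$. Put
$H=e^{-\eps}U/40$.

\emph{Step 1: one transcript.} Fix $G\in\mathcal G$ and a transcript
$h=(\theta_1,j_1,\dots,\theta_r,j_r)$ with distinct $\theta_s$. Let
$\pi_h(x)=\prod_sK_{\theta_s}(x,j_s)$, and define the ideal and real weights
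\[
I(h)=\sum_xG(x)\pi_h(x),\qquad
R(h)=\sum_xG(x)\,1\{F_{\theta_s}(x)=j_s\text{ for all }s\}.
\]
Suppose $I(h)>0$, and let
\[
\mathsf S_h=\{x:0<G(x)\pi_h(x)\le e^{-H}I(h)\},\qquad
I^*(h)=\sum_{x\in\mathsf S_h}G(x)\pi_h(x).
\]
A positive $\pi_h(x)$ is at least $\Lambda^{-r}$. So every $x\in\mathsf S_h$ has
$G(x)\le\Lambda^re^{-H}I(h)$, and
\[
\sum_{x\in\mathsf S_h}G(x)^2\pi_h(x)\le\Lambda^re^{-H}I(h)^2.
\]
The indicators in $R(h)$ are independent across $x$, with means $\pi_h(x)$.
Applying \eqref{eq:lowertail} to the terms with $x\in\mathsf S_h$ shows that
\begin{equation}\label{eq:good}
R(h)\ge I^*(h)-\delta_0I(h),
\end{equation}
except with probability $\exp\{-\delta_0^2e^H/(2\Lambda^r)\}$.

\emph{Step 2: all transcripts and losses.} Each $K_\theta(x,\cdot)$ has at most
$\Lambda$ atoms. So there are at most $W=|\mathcal G|N(|\Theta|\Lambda)^r$ pairs
$(G,h)$ with $I(h)>0$. Next, $\sum_xG(x)^2\le e^{-U/5}\le e^{-H}$ by
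Lemma~\ref{lem:residual}. By Hoeffding's inequality, each of the at most $W$ sums
$\sum_xG(x)\ell_\theta(x,f_\theta(x))$ exceeds its mean by more than $\delta_0/4$
with probability at most $\exp\{-\delta_0^2e^H/8\}$.

The quantities $r\log\Lambda$, $\log(1/\delta_0)$ and $\log\log W$ are all
$O(r\lambda+\log\log(2+|\Theta|))$, whereas $H$ is at least $C/40$ times this
expression. For large $C$, a union bound shows that none of these exceptional
events occurs, with probability at least $1-\delta_0$. Fix such a realisation.

\emph{Step 3: all strategies.} A randomised strategy is a mixture of deterministic
ones, and repeated requests convey nothing. So consider a deterministic strategy
making exactly $r$ distinct requests. On the transcripts consistent with it, $R$ is
the law of the real transcript when $X\sim G$. Likewise, $I$ is the law of the
ideal transcript, in which each request is answered by a fresh draw from
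$K_\theta(X,\cdot)$. The ideal transcript is an $(\eps,\delta)$-DP mechanism by
hypothesis, and its posterior is $G(x)\pi_h(x)/I(h)$. Thus
Lemma~\ref{lem:residual} gives $\sum_h\{I(h)-I^*(h)\}\le4\delta$, where the sum is
over consistent $h$ with $I(h)>0$. By \eqref{eq:good}, the total variation distance
between the two laws is
\begin{equation}\label{eq:tv}
\sum_h\{I(h)-R(h)\}_+\le4\delta+\delta_0.
\end{equation}

\emph{Step 4: all priors.} Let $u(Q)\ge U$ and $X\sim Q$. The law of $X^{i\to a}$
has uncertainty at least $U-1$, since forgetting $X_i$ cannot decrease $p_j$ for
$j\ne i$. If $Q\in\mathcal F$, this law and $Q$ itself lie in $\mathcal G$. If $Q$
is independent, Lemma~\ref{lem:cubes} writes each of them as a mixture of cubes.
Apart from a weight of at most $e^{-(U-1)/8}\le\delta_0/4$, these cubes have
uncertainty at least $(U-1)/4\ge U/5$, and so lie in $\mathcal G$.

In both cases \eqref{eq:tv} shows that the real and ideal transcripts on
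$X^{i\to a}$ are within $4\delta+5\delta_0/4\le5\delta$ in total variation. Hence
\[
\Pr_{\rm real}^{\,a}(E)\le\Pr_{\rm ideal}^{\,a}(E)+5\delta
\le e^\eps\,\Pr_{\rm ideal}^{\,b}(E)+6\delta
\le e^\eps\,\Pr_{\rm real}^{\,b}(E)+11e^\eps\delta,
\]
where the superscript is the value given to record $i$. This proves (a). For (b),
the loss increases by at most $\delta_0/4$ in each of Lemma~\ref{lem:sparse},
Step~2 and the discarding of small cubes.
\end{proof}

\subsection{Identically Distributed Records}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Let $U=O(\lambda(\eps,\delta))$ be the threshold of Theorem~\ref{thm:main} for
$((1+\eta)\eps,2\delta)$-DP mechanisms. Put $h=\lceil6U\rceil+1$ and
$\tau=\lceil(\eta\eps)^{-1}\log(1/\delta)\rceil$, so that $h+2\tau\le D$. Let
$b(x)$ be a most frequent value in $x$, and let $s(x)$ count the records that
differ from it. For each $b$, fix an output $t_b$ that is valid for $(b,\dots,b)$.

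Define $\tilde M$ as follows. Draw truncated Laplace noise $Z\in[-\tau,\tau]$ with
parameters $(\eta\eps,\delta)$. Output $t_{b(x)}$ if $s(x)+Z\le h+\tau$, and output
$M(x)$ otherwise. If two neighbours both have $s>h+2\tau$, then $\tilde M$ agrees
with $M$ on both. Otherwise both have $s\le D+1<n/2$, and they share the same
$b(x)$. On this pair $\tilde M$ is then a fixed function of $(s(x)+Z,M(x))$. As $s$
has sensitivity one, $\tilde M$ is $((1+\eta)\eps,2\delta)$-DP.

Apply Theorem~\ref{thm:main} to $\tilde M$, with valid set $\{t_{b(x)}\}$ if
$s(x)\le h$, with $\vset_x$ if $s(x)>h+2\tau$, and with their union otherwise. The
accuracy claim follows, and so does privacy when $u(P^{\otimes n})\ge U$, since
$(1+\eta)^2\le1+3\eta$. If $u(P^{\otimes n})<U$, the number of records differing
from a mode $b$ of $P$ is binomial with mean below $U$. It is at most $6U$ except
with probability $2^{-6U}\le\delta$. In that case $f(X^{i\to a})=t_b$ for all $i$
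and $a$, so $f$ is $(0,\delta)$-private against $P^{\otimes n}$.
\end{proof}

\subsection{Privacy on Every Dataset}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Put $\gamma_0=\gamma/10$ and $\nu=M(x_0,\cdot)$ for any fixed $x_0$. The densities
$m_x$ of $M(x,\cdot)$ with respect to $\nu$ can be chosen in
$[e^{-\eps n},e^{\eps n}]$, with $m_x\le e^\eps m_{x'}$ for neighbours. Draw
$J=\lceil3e^{\eps n}\gamma_0^{-2}\log(5N)\rceil$ independent points $y_j$ from
$\nu$. By \eqref{eq:chernoff}, we can fix them so that the averages of $m_x(y_j)$
and of $m_x(y_j)\ell(x,y_j)$ are within $\gamma_0$ of their means for all $x$.

Let $K(x,j)=m_x(y_j)/\sum_lm_x(y_l)$. Then $K(x,j)\ge\pi:=e^{-\eps n}/(2J)$, and
for neighbours
\[
K(x,j)\le e^\eps\,\frac{1+\gamma_0}{1-\gamma_0}\,K(x',j).
\]
The expected loss of $y_{K(x)}$ exceeds that of $M(x)$ by at most $3\gamma_0$.

Draw $F(x)\sim K(x,\cdot)$ independently and set $f(x)=y_{F(x)}$. For a prior $G$,
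write $I_G(j)=\sum_xG(x)K(x,j)\ge\pi$ and $R_G(j)=G(F=j)$. Let $G$ be a $k$-cube
with $k\ge(U-1)/2$. By \eqref{eq:chernoff},
$|R_G(j)-I_G(j)|\le\gamma_0I_G(j)$ except with probability
$2\exp\{-\gamma_0^22^k\pi/3\}$. By Hoeffding's inequality, the average loss of $f$
on the cube exceeds its mean by more than $\gamma_0$ with probability at most
$\exp\{-2\gamma_0^22^k\}$. There are at most $N^2(J+1)$ such events, and
$\log(1/\pi)=O(\eps n+\log(\gamma^{-1}n\log A))$. For large $C$ we can therefore
fix $F$ so that none occurs, and also have $e^{-(U-1)/8}\le\gamma_0\pi$.

By Lemma~\ref{lem:cubes}, every $G\in\mathcal I(U-1)$ now satisfies
\[
|R_G(j)-I_G(j)|\le\gamma_0I_G(j)+\gamma_0\pi\le2\gamma_0I_G(j)\quad\text{for all }j,
\]
and has excess loss at most $5\gamma_0$. Apply this to the laws of $X^{i\to a}$ and
$X^{i\to b}$, where $X\sim Q\in\mathcal I(U)$. Under both, every value of $f$ has
positive probability, and the ratio of these probabilities is at most
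\[
e^\eps\,\frac{1+\gamma_0}{1-\gamma_0}\cdot\frac{1+2\gamma_0}{1-2\gamma_0}
\le e^{\eps+\gamma}.
\]
Finally, if $Q(X_i=x_i)>0$, then Bayes' rule gives
\[
\Delta_i(Q,x)=\log\frac{\Pr[f(X^{i\to x_i})=f(x)]}{\Pr[f(X)=f(x)]}\le\eps+\gamma.
\qedhere
\]
\end{proof}

\subsection{Limits for One Release}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) A value taken on $\{0,1\}^k\times\{z\}$ has probability at least
$2^{-k}>\delta$ under that cube. So it is also taken when one record of $z$ is
changed. Any $z$ can be reached from any other by such changes.

(b) For $w\in[B]^n$, let $x^l(w)$ have second components $w$, and first components
equal to $1$ in positions $1,\dots,l$ and $0$ elsewhere. Let $E$ be the set of
values $f(x^n(w))$. Since $f$ is informative, each $w$ has an index $l$ with
\begin{equation}\label{eq:pivot}
f(x^{l-1}(w))\notin E,\qquad f(x^l(w))\in E.
\end{equation}
So for some $l$, \eqref{eq:pivot} holds for at least a fraction $1/n$ of all $w$.
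Choose $k$ coordinates other than $l$. By averaging, we can fix the remaining
coordinates of $w$ so that \eqref{eq:pivot} holds on a set $\mathsf W\subset[B]^k$
of density at least $1/n$.

Draw $a,b\in[B]^k$ uniformly and independently. By $k$ applications of the
Cauchy--Schwarz inequality, $\prod_j\{a_j,b_j\}\subset\mathsf W$ with probability
at least $n^{-2^k}$. The probability that $a_j=b_j$ for some $j$ is at most
$k/B<n^{-2^k}$. Hence $\mathsf W$ contains a $k$-cube. Under the corresponding
prior, $f\in E$ has probability one when record $l$ is $(1,w_l)$, and probability
zero when it is $(0,w_l)$.

(c) Take $\mathsf W$ as above with $k=n-1$. Repeatedly delete any point that is the
only remaining point on an axis-parallel line. Each line causes at most one
deletion, and there are $(n-1)B^{n-2}<|\mathsf W|$ lines, so some points remain.
The uniform distribution on them has $p_j\ge1/2$ for all $j\ne l$, and it reveals
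record $l$ as in (b).

(d) By averaging, there are a set $\mathsf J$ of $k+1$ coordinates, and values for
the other coordinates, such that $f(x)_{\mathsf J}\ne x_{\mathsf J}$ on at most a
fraction $(k+1)\omega$ of the resulting cube. Call these points bad. The other
points have distinct outputs, and each bad point shares its output with at most one
of them. So at least a fraction $1-2(k+1)\omega$ of the points share their output
with no other point of the cube. Fix $i\in\mathsf J$. For some $a$, the same is
true of at least this fraction of the face $x_i=a$. The outputs of these points
never occur on the opposite face.
\end{proof}

\subsection{Limits for Composition}

\begin{proof}[Proof of Theorem~\ref{thm:complower}]
Give the first $m$ records the attributes $z\in\{-1,1\}^{m\times d}$, and set all
attributes of the other records to $1$. Let the final bits of records
$m+1,\dots,m+k$ form a uniform $w\in\{0,1\}^k$, and set the other final bits to
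$0$. Let $Y_\theta(z,w)\in\{-1,1\}$ be the sign of $f_\theta-(n-m)$, with ties
broken arbitrarily. It equals the sign of $\sum_iz_{i\theta}$ whenever this sum
exceeds $m/4$ in absolute value.

Draw $\theta_1,\dots,\theta_{r+1}$ independently and uniformly from $[d]$. Put
$Y^s=Y_{\theta_s}(z,w)$ and $h_s=(\theta_t,Y^t)_{t<s}$. By hypothesis, for
$s\le r+1$ the history $h_s$ is a $(1,\delta)$-DP function of the rows of $z$. For
any array $\zeta$, let $\pi(\zeta,h,\theta)$ be the mean of $Y_\theta(\zeta,w)$
over the $w$ that are consistent with the history $h$ on $\zeta$, or zero if there
are none.

Next draw $q_1,\dots,q_d$ independently and uniformly from $[-1/2,1/2]$. Given $q$,
let the entries $z_{i\theta}$ be independent with means $q_\theta$. Choose
$I\in[m]$ uniformly, and obtain $z'$ from $z$ by redrawing row $I$. Define
\[
\phi_\theta=\frac{z_{I\theta}-q_\theta}{1-q_\theta^2},\qquad
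D_s=\pi(z,h_s,\theta_s)-\pi(z',h_s,\theta_s).
\]
Note that $|\phi_\theta|\le2$, and that given $q$ it has mean zero and variance at
most $4/3$. We bound $\E|D_s|$ from below using accuracy, and from above using the
entropy of $w$.

\emph{Step 1: the lower bound.} Let $g(t)=\E[Y_\theta(z,w)\mid q_\theta=t]$.
Differentiating the likelihood gives
$g'(t)=m\,\E[Y_\theta\phi_\theta\mid q_\theta=t]$. By Hoeffding's inequality,
$g(1/2)\ge1-2e^{-m/32}\ge1/2$, and similarly $g(-1/2)\le-1/2$. Integrating over $t$
gives $\E[Y_\theta\phi_\theta]\ge1/m$ for every $\theta$. Hence
\[
\E[\pi(z,h_s,\theta_s)\phi_{\theta_s}]=\E[Y^s\phi_{\theta_s}]\ge1/m.
\]
Now let $\xi(h)=d^{-1}\sum_\theta\pi(z',h,\theta)\phi_\theta$, so that
$\xi^2\le4$. Suppose that $h$ were generated from $z'$ instead of $z$. Given
$(q,I,z',h)$, the $\phi_\theta$ would then be independent and centred, so that
$\E\xi(h)^2\le4/(3d)$. Applying DP conditionally on $(q,I,z,z')$ yields
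\[
\E\xi(h_s)^2\le\frac{4e}{3d}+4\delta\le\frac1{4m^2}.
\]
Thus $\E[\pi(z',h_s,\theta_s)\phi_{\theta_s}]=\E\xi(h_s)\le1/(2m)$. It follows that
$\E[D_s\phi_{\theta_s}]\ge1/(2m)$, and so
\begin{equation}\label{eq:influence}
\E|D_s|\ge1/(4m)\qquad\text{for every }s\le r.
\end{equation}

\emph{Step 2: the upper bound.} Let $V$ be an independent uniform sign, and put
$z^V=z$ and $z^{-V}=z'$. As $(z,z')$ is exchangeable, $V$ is independent of
$(z^+,z^-)$. Let $\mathcal H_s$ be generated by $(z^+,z^-,h_s,\theta_s)$. Put
$\rho_s=\Pr(V=1\mid\mathcal H_s)$ and $V_s=2\rho_s-1$, which is a martingale. Given
$\mathcal H_s$ and $V=\pm1$, the mean of $Y^s$ is $\pi(z^\pm,h_s,\theta_s)$.
Therefore
\[
2\rho_s(1-\rho_s)|D_s|=|\Cov(V,Y^s\mid\mathcal H_s)|
=|\Cov(V_{s+1}-V_s,Y^s\mid\mathcal H_s)|.
\]
The martingale satisfies $\sum_s\E(V_{s+1}-V_s)^2\le1$. The variance of a sign is
at most its entropy in bits. Given $z^+$, $z^-$ and the requests, the answers are
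determined by the $k+1$ bits $(V,w)$. So the chain rule for entropy gives
$\sum_s\E\Var(Y^s\mid\mathcal H_s)\le k+1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:budget}
\sum_{s=1}^r\E\big[2\rho_s(1-\rho_s)|D_s|\big]\le\sqrt{k+1}.
\end{equation}

Let $P_\pm$ be the laws of $h_s$ under $z^\pm$, and let
$E=\{h:P_+(h)>2eP_-(h)\}$. DP gives $P_+(E)\le P_+(E)/2+\delta$, so
$P_-(E)\le P_+(E)\le2\delta$. The same holds with the signs exchanged. Hence, with
probability at least $1-4\delta$, the odds $\rho_s/(1-\rho_s)$ lie in
$[1/(2e),2e]$, and then $2\rho_s(1-\rho_s)\ge1/4$. Since $|D_s|\le2$,
\eqref{eq:influence} and \eqref{eq:budget} give
\[
\frac r{4m}\le\sum_{s=1}^r\E|D_s|\le4\sqrt{k+1}+8\delta r
\le4\sqrt{k+1}+\frac r{8m}.
\]
Thus $\sqrt{k+1}\ge r/(32m)$.
\end{proof}

\subsection{Accuracy}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The new mechanism ignores the first $k$ records. For neighbours that differ in a
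later record, the DP inequality is Definition~\ref{def:private} for the cube
$\{0,1\}^k\times\{(x_{k+1},\dots,x_n)\}$.
\end{proof}

\end{document}
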